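\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{knowntheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\trdeg}{trdeg}

\title{A short proof of the primitive element theorem\\ for differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Pogudin's primitive element theorem \cite{pog15}.
The theorem says that a finitely generated extension $k \subset E$ of differential fields of
characteristic zero has a single generator, provided that $\trdeg_k E < \infty$ and the
derivation of $E$ is nonzero. We deduce it from the fact that a root of a polynomial lies in the
field of coefficients as soon as its multiplicity exceeds half the degree.
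\end{abstract}

\section*{Introduction}

Throughout, every field has characteristic zero.

A \textit{differential field} is a field $E$ with an additive map $a \mapsto a'$ that obeys the
Leibniz rule $(ab)' = a'b + ab'$. The $i$-th derivative of $a$ is written $a^{(i)}$, and $a$ is
\textit{nonconstant} if $a' \neq 0$. For a differential subfield $k \subset E$, we write
$k\langle a_1, \ldots, a_m\rangle$ for the field obtained by adjoining to $k$ the elements
$a_1, \ldots, a_m \in E$ and all their derivatives. We call $v$ \textit{primitive} when
$E = k\langle v\rangle$. On polynomials over $E$ the derivation always acts coefficientwise,
so that, for instance, $(x - b)' = -b'$ in $E[x]$.

The classical result on primitive elements of differential fields is due to Kolchin \cite{kolchin}.

\begin{knowntheorem}
An extension $E = k\langle a_1, \ldots, a_m\rangle$ of finite transcendence degree over $k$ has a
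primitive element if the derivation is nonzero on $k$.
\end{knowntheorem}

Babakhanian \cite{bab} treated particular extensions of a field of constants.
Pogudin \cite{pog15} showed that it is enough for the derivation to be nonzero on $E$. His proof
first finds an element generating a subfield of full transcendence degree, and then makes it
primitive by means of the prime decomposition of a differential ideal and a study of Wronskians.

The simplest earlier proof known to us is Pogudin's second one \cite[Section~5]{pog19}. It forms a
polynomial in two generators with indeterminate coefficients, and differentiates a minimal
relation for it with respect to these coefficients. This device goes back to Kronecker, and
Seidenberg \cite{seidenberg} used it for differential fields. The main work is to recover a
generator from the resulting identities. In \cite{pog19} this takes three lemmas, which involve
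truncated exponential series, uniqueness of solutions of linear differential equations, linear
independence of exponentials, and automorphisms of an algebraic closure. The generator is
obtained over the field of the indeterminates, and the result is then specialized.

The purpose of this note is to prove the theorem without those tools. From \cite{pog19} we keep
the polynomial form of the element, the use of Kronecker's device, and the induction on generators.
The statement of Lemma~\ref{lem:root} is also essentially that of \cite[Lemma~5.3]{pog19}.
What is new is its proof: we apply a differential operator to the single polynomial $(x - b)^N$
and look at the multiplicity of the root $b$. This replaces all three lemmas. We also give the
indeterminates rational values before recovering $b$, so that no formula for $b$ has to be
specialized. Only basic facts about polynomials and transcendence degree are used. In particular,
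Kolchin's theorem above is not assumed, and follows as a special case.

\begin{remark}
Several commuting derivations are allowed in \cite{kolchin}, and automorphisms as well in
\cite{pog19}. Like \cite{pog15} and \cite[Section~5]{pog19}, this note deals with one derivation.
\end{remark}

\section*{Main results}

In both theorems $k$ is an arbitrary differential field. Its derivation may or may not be zero.

\begin{theorem}\label{th:two}
Suppose that $E = k\langle a, b\rangle$ has finite transcendence degree $n$ over $k$ and that $b$
is nonconstant. Then $a + p(b)$ is a nonconstant primitive element of $E$ for some
$p \in \mathbb{Q}[x]$ of degree at most $2n + 1$.
\end{theorem}

\begin{theorem}[{Pogudin \cite[Theorem~2]{pog15}}]\label{th:main}
An extension $E = k\langle a_1, \ldots, a_m\rangle$ of finite transcendence degree over $k$ has a
primitive element if the derivation is nonzero on $E$.
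\end{theorem}

Theorem~\ref{th:two} contains \cite[Theorem~1]{pog15}, where the conclusion is only that
$k\langle a + p(b)\rangle$ has transcendence degree $n$.

\begin{remark}
Any bound for $\deg p$ must be at least $n$. For $n \geqslant 2$, take the field of rational
functions $E = \mathbb{Q}(b, z_0, \ldots, z_{n-2})$ with $b' = 1$ and $z_j' = 0$, and put
$a = \sum_j z_j b^j$. Then $E = \mathbb{Q}\langle a, b\rangle$, since $z_{n-2}, \ldots, z_0$ are
found in turn from $b$ and $a^{(n-2)}, \ldots, a$. If $\deg p < n$, then $v = a + p(b)$ satisfies
$v^{(n-1)} \in \mathbb{Q}$, so $\trdeg_{\mathbb{Q}} \mathbb{Q}\langle v\rangle < n$ and $v$ is not
primitive. The case $n = 2$ is \cite[Remark~2]{pog15}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:two}]
Put $N = 2n + 1$. We begin with a test for $b$ to belong to a subfield.

\begin{lemma}\label{lem:root}
Let $D(w) = c_0 w + c_1 w' + \ldots + c_n w^{(n)}$, where $c_0, \ldots, c_n \in E$ are not all
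zero. If a subfield $L \subset E$ contains $D(1), D(b), \ldots, D(b^N)$, then it contains $b$.
\end{lemma}

\begin{proof}
By hypothesis, the polynomial
\[
f = D\bigl((x - b)^N\bigr) = \sum_{j=0}^{N} (-1)^j \binom{N}{j} D(b^j)\, x^{N-j}
\]
lies in $L[x]$. For $e \geqslant 1$ and $h \in E[x]$ we have
\[
\bigl((x - b)^e h\bigr)' = (x - b)^{e-1}\bigl(-e b' h + (x - b) h'\bigr).
\]
As $eb' \neq 0$, each application of the derivation lowers the multiplicity of the root $b$ by
exactly one. Hence, if $r$ is the largest index with $c_r \neq 0$, then $f$ is nonzero and has $b$
as a root of multiplicity $N - r \geqslant n + 1$.

In particular, $b$ is algebraic over $L$. Its minimal polynomial $g \in L[x]$ has $b$ as a simple
root, and no other monic irreducible polynomial in $L[x]$ vanishes at $b$. Therefore $g^{n+1}$
divides $f$. Since $\deg f \leqslant 2n + 1$, this forces $\deg g = 1$, that is, $b \in L$.
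\end{proof}

It remains to find such an operator $D$ for a field $L = k\langle a + p(b)\rangle$. Take
indeterminates $t = (t_0, \ldots, t_N)$ and put $u = a + \sum_{j=0}^N t_j b^j \in E[t]$, so that
\[
u^{(i)} = a^{(i)} + \sum_{j=0}^{N} t_j\, (b^j)^{(i)}.
\]
For $Q \in k[t, y_0, \ldots, y_n]$ write $\overline{Q} = Q(t, u, u', \ldots, u^{(n)}) \in E[t]$.
Since $\trdeg_{k(t)} E(t) = n$, there is a nonzero $R \in k[t, y_0, \ldots, y_n]$ with
$\overline{R} = 0$. Choose one of least total degree, and denote its partial derivatives by
$R_{y_i}$ and $R_{t_j}$. The $t_j$ are algebraically independent, so $R$ involves some $y_s$.
Then $R_{y_s}$ is nonzero and has smaller degree than $R$, whence $\overline{R_{y_s}} \neq 0$.
Applying $\partial/\partial t_j$ to the identity $\overline{R} = 0$ in $E[t]$ gives
\begin{equation}\label{eq:chain}
\sum_{i=0}^{n} \overline{R_{y_i}}\; (b^j)^{(i)} = -\overline{R_{t_j}},
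\qquad 0 \leqslant j \leqslant N.
\end{equation}

The polynomial $u'$ is nonzero too, since its coefficient of $t_1$ is $b'$. As $\mathbb{Q}$ is
infinite, there is a point $\lambda \in \mathbb{Q}^{N+1}$ at which $u' \cdot \overline{R_{y_s}}$
does not vanish. Put
\[
p = \sum_{j=0}^{N} \lambda_j x^j, \qquad v = a + p(b), \qquad L = k\langle v\rangle.
\]
Rational numbers have derivative zero, so the value of $u^{(i)}$ at $\lambda$ is $v^{(i)}$.
Thus $v' \neq 0$, and $\overline{Q}(\lambda) \in L$ for every $Q$. At $t = \lambda$,
the identities~\eqref{eq:chain} say that $D(b^j) \in L$ for $0 \leqslant j \leqslant N$, where $D$
has the coefficients $c_i = \overline{R_{y_i}}(\lambda)$ and $c_s \neq 0$.
Lemma~\ref{lem:root} gives $b \in L$. Then also $a = v - p(b) \in L$, and $L = E$.
\end{proof}

The argument yields the following stronger form of \cite[Corollary~1]{pog15} as well. It is not
needed for Theorem~\ref{th:main}.

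\begin{corollary}
Under the hypotheses of Theorem~\ref{th:two}, for each nonzero $c \in k\langle b\rangle$ the field
$E$ has a primitive element $a + c\,p(b)$ with $p \in \mathbb{Q}[x]$ and $\deg p \leqslant 2n + 1$.
\end{corollary}

\begin{proof}
Repeat the proof with $u = a + c\sum_j t_j b^j$ and $v = a + c\,p(b)$, requiring of $\lambda$ only
that $\overline{R_{y_s}}(\lambda) \neq 0$. Now $D(cb^j) \in L$ for $0 \leqslant j \leqslant N$.
The operator $w \mapsto D(cw)$ is nonzero and has the same order as $D$, so $b \in L$ by
Lemma~\ref{lem:root}. Hence $L$ contains $c$, and therefore $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Pick a nonconstant $b_0 \in E$. For $i = 1, \ldots, m$ in turn, the field
$k\langle a_i, b_{i-1}\rangle \subset E$ has finite transcendence degree over $k$, so
Theorem~\ref{th:two} supplies a nonconstant $b_i$ with
$k\langle b_i\rangle = k\langle a_i, b_{i-1}\rangle$. Then
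$k\langle b_m\rangle = k\langle b_0, a_1, \ldots, a_m\rangle = E$.
\end{proof}

\end{document}
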